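\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\TSS}{\textsc{TSS}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\W}[1]{\textsf{W[#1]}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cl}{\operatorname{cl}}

\title{Spreading Opinions from Few Seeds in Planar Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Target Set Selection} asks for at most $B$ agents whose opinion spreads to a whole social network under the threshold rule. Parameterized by $B$, the problem is \W{P}-complete, but the proof needs wires that cross, and a threshold process cannot cross wires in the plane. We show that the problem is nevertheless \W{1}-hard on planar networks. This holds for subcubic grid graphs with thresholds one and two, and also for planar graphs of maximum degree five in which every threshold is exactly two.

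We obtain two dichotomies. First, for every set of allowed thresholds, the planar problem is \FPT{} if all allowed thresholds equal one or all are at least three, and it is \W{1}-hard otherwise. Second, on every class closed under topological minors, the problem is polynomial-time solvable if the class has bounded treewidth, and it is \W{1}-hard otherwise. Finally, we show that the two-opinion problem of Knop, Schierreich, and Such\'y is \W{P}-complete on planar networks.
\end{abstract}

\section{Introduction}

Mathematical models of influence start from a set of active agents, the \emph{seeds}, and let further agents become active in rounds. In cascade models, an active agent convinces each neighbor with some probability. In threshold models, an agent becomes active once enough of its neighbors are~\cite{DR,KKT}. This work concerns the deterministic threshold model, in which choosing the seeds is the problem \textsc{Target Set Selection} (\TSS)~\cite{Chen}.

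On general networks, \TSS{} is intractable even when few seeds are sought~\cite{BCNS}. Much effort has therefore gone into finding sparse networks on which it becomes tractable. Ben-Zwi et al.~\cite{BHLN} did so for bounded treewidth, and Knop, Schierreich, and Such\'y~\cite{KSS} carried this program over to two opinions. These algorithms need small separators throughout the network, so they do not cover planar graphs.

\begin{example}
Suppose that a farmer adopts a new technique once two adjoining farms use it, and that an agency can equip $B$ of the $n$ farms in a region. Trying all choices takes about $n^B$ steps. The network is planar. For domination problems, planarity removes the budget from the exponent~\cite[Chapter~7]{Book}. Does it do so here?
\end{example}

\paragraph{The Model}
An instance of \TSS{} consists of a simple graph $G=(V,E)$, a positive integer threshold $f(v)$ for each $v\in V$, and a budget $B$. A set $T\subseteq V$ starts the process
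\[
P^0=T,\qquad P^{i+1}=P^i\cup\{v\in V : |N(v)\cap P^i|\ge f(v)\}.
\]
We write $\cl(T)$ for the final set and call $T$ a \emph{target set} if $\cl(T)=V$. The minimum size of a target set is $\opt(G,f)$, and the question is whether $\opt(G,f)\le B$. The case $f\equiv r$ is known as $r$-neighbor bootstrap percolation. Unless stated otherwise, the parameter is $B$.

\subsection{Our Contribution}

We decide, for every set $\Theta$ of allowed thresholds, whether \TSS{} on planar graphs is fixed-parameter tractable or \W{1}-hard (Theorem~\ref{thm:dichotomy}). Table~\ref{tab:results} gives an overview.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Allowed thresholds & Complexity on planar graphs & Reference\\
\hline
$\Theta=\{1\}$ & linear time & trivial\\
$\min\Theta\ge3$ & \FPT & Theorem~\ref{thm:fpt}\\
$1\in\Theta$ and $|\Theta|\ge2$ & \W{1}-hard & Theorem~\ref{thm:onet}\\
$2\in\Theta$ & \W{1}-hard & Theorem~\ref{thm:two}\\
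\hline
two opinions, thresholds at most 3 & \W{P}-complete & Theorem~\ref{thm:opinions}\\
\hline
\end{tabular}
\caption{Our results for the parameter $B$.}\label{tab:results}
\end{table}

The main result is the hardness. With thresholds one and two, it holds on induced subgraphs of the square grid with maximum degree three. With all thresholds equal to two, it holds for maximum degree five, whereas maximum degree four is \FPT. In particular, for $r$-neighbor bootstrap percolation on planar graphs, $r=2$ is the only hard value.

It follows that bounded treewidth is the exact limit of the program described above. On a class closed under topological minors, \TSS{} is either polynomial-time solvable or \W{1}-hard, according to whether the treewidth is bounded (Theorem~\ref{thm:classes}). Unless $\FPT=\W{1}$, a small budget gives tractability on no further class of this kind.

\paragraph{Theoretical Significance of the Results}
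A planar threshold process cannot carry two signals across each other (Observation~\ref{obs:cross}), so the general reduction cannot be planarized. The planar NP-hardness proofs use a number of seeds that grows with the network. To get hardness for few seeds, we must extract unrelated functions of one choice among many, without crossings. Our \emph{tower gadget} does this by reading a single seed twice. The seed first reports its column. Once the neighboring gadgets have confirmed the column, the seed reports its height, which can be an arbitrary function of the column.

\subsection{Related Work}

\paragraph{Target Set Selection}
The \W{P}-hardness of the problem goes back to Abrahamson, Downey, and Fellows~\cite{ADF} for directed graphs. Bazgan et al.~\cite{BCNS} give a solution-preserving reduction from \textsc{Monotone Circuit Satisfiability} to \TSS{} with thresholds at most two. Further structural parameters are treated in~\cite{NNUW,CNNW,Hartmann,RB}.

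\paragraph{Planar Networks}
\TSS{} is NP-hard on planar graphs~\cite{ER}. Dvo\v{r}\'ak, Knop, and Schierreich~\cite{DKS} proved this for subcubic grid graphs with thresholds at most two, and for planar graphs of maximum degree four with thresholds exactly two. Bodlaender and Szil\'agyi~\cite{BS} proved parameterized hardness with respect to outerplanarity. These are the closest earlier results, and in all of them the budget is unbounded. We know of no earlier classification of the planar problem with respect to the budget.

\paragraph{Planar Circuits}
McColl~\cite{McColl} showed that there is no monotone planar crossover. Weighted satisfiability of planar monotone circuits of bounded depth is \FPT~\cite{KX}. Our instances have unbounded depth and use feedback.

\paragraph{Borrowed Techniques}
We reduce from the \textsc{Grid Tiling} variant of Marx and Sidiropoulos~\cite{MS}. Comparing numbers through complementary unary encodings is used for \TSS{} in~\cite{BHLN,KSS}, and the directed edge gadget is due to Chen~\cite{Chen}. The term \emph{fort} comes from zero forcing~\cite{FH}. Our positive results use variants of the classical perimeter argument for bootstrap percolation, which was combined with treewidth in~\cite{MR}.

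\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. For a vertex set $C$, the set $N(C)$ consists of the vertices outside $C$ that have a neighbor in $C$.

\paragraph{Parameterized Complexity}
We follow~\cite{Book} for \FPT, the \textsf{W}-hierarchy, and treewidth. We use the following known algorithms.

\begin{theorem}[\cite{BHLN,Bod}]\label{thm:tw}
On $n$-vertex graphs of treewidth $\omega$, \TSS{} is solvable in time $n^{O(\omega)}$, and it is \FPT{} parameterized by $\omega$ and the maximum threshold combined. Deciding whether a graph has treewidth at most $\omega$ is \FPT{} parameterized by $\omega$.
\end{theorem}

\paragraph{Rule Systems}
A \emph{rule system} consists of a finite set of \emph{variables} and a set of \emph{rules} of the form $u\Rightarrow v$ or $u,u'\Rightarrow v$. Here $u,u'$ are the \emph{premises} and $v$ is the \emph{conclusion}. A set of variables is \emph{generating} if all variables can be derived from it. We call its elements seeds. The \emph{optimum} of the system is the minimum size of a generating set.

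The \emph{incidence graph} has an arc from each premise to its rule and from each rule to its conclusion. A system is \emph{normal} if its incidence graph is planar and each variable meets at most three arcs, at most two in each direction.

A \emph{corner system} is a rule system whose variables are the vertices of a plane graph. Each rule is either $u\Rightarrow v$ for an edge $uv$, or $u,u'\Rightarrow v$ for two edges $vu,vu'$ that are consecutive around $v$.

\paragraph{Forts}
A \emph{fort} of a rule system is a nonempty set $F$ of variables such that every rule with its conclusion in $F$ has a premise in $F$. A \emph{fort} of $(G,f)$ is a nonempty set $F\subseteq V$ such that every $v\in F$ has fewer than $f(v)$ neighbors outside $F$.

\section{Basic Observations}

A fort without a seed is never entered. Conversely, the elements that are never reached form a fort, if there are any. This gives the tool for most of our lower bounds.

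\begin{observation}\label{obs:fort}
A set is generating (or a target set) if and only if it meets every fort.
\end{observation}

The next observation is not used in the proofs, but it explains the difficulty of the planar case.

\begin{observation}\label{obs:cross}
For all $T,T'\subseteq V$, every component of $G[\cl(T)\setminus\cl(T')]$ contains a vertex of $T$.
\end{observation}
\begin{proof}
Take a vertex of the component that is activated first from $T$. All its neighbors activated before it lie in $\cl(T')$. If it were not a seed, it would lie in $\cl(T')$ too.
\end{proof}

Suppose that a seed $u$ activates $v$ but not $v'$, and a seed $u'$ activates $v'$ but not $v$. Then there are disjoint paths from $u$ to $v$ and from $u'$ to $v'$. Hence no planar gadget has these four vertices on its boundary in the order $u,u',v,v'$.

We also need two transformations that preserve the optimum. The first is well known.

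\begin{lemma}\label{lem:subdiv}
Subdividing an edge by a vertex of threshold one does not change $\opt(G,f)$.
\end{lemma}
\begin{proof}
A target set of the old graph is clearly a target set of the new one. Conversely, take a target set of the new graph and fix a linear order in which the vertices can be activated. Let $\mu$ be the new vertex. If $\mu$ is a seed, replace it by the earlier of its two neighbors.

Let $v$ be a neighbor of $\mu$ that is not in the resulting seed set, and let $u$ be the other neighbor. If $\mu$ precedes $v$, then $u$ precedes $v$. Indeed, if $\mu$ was a seed, then $v$ is not the earlier neighbor, and otherwise $\mu$ was activated by $u$. Thus the same order activates the old graph.
\end{proof}

\begin{lemma}\label{lem:normal}
A corner system can be transformed in polynomial time into a normal system with the same optimum.
\end{lemma}
\begin{proof}
Place a new variable $\mu_{uv}$ at the midpoint of each edge $uv$, and add the rules $u\Rightarrow\mu_{uv}$ and $v\Rightarrow\mu_{uv}$. In each old rule with conclusion $v$, replace each premise $u$ by $\mu_{uv}$.

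The unary rules can now be drawn in thin strips along the half-edges. A binary rule $\mu_{uv},\mu_{u'v}\Rightarrow v$ can be drawn in the corner between $vu$ and $vu'$, and each corner receives at most one rule. So the incidence graph is planar.

Old generating sets remain generating. For the converse, fix a derivation order and replace each seed $\mu_{uv}$ by the earlier of $u$ and $v$. As in Lemma~\ref{lem:subdiv}, whenever $\mu_{uv}$ precedes a vertex $v$ that is not a seed, so does $u$. The order is therefore a derivation in the old system.

Finally, replace each variable that meets $d\ge2$ arcs by $d$ copies, one for each arc. Join the copies, in their cyclic order, by a directed cycle of unary rules. Each copy derives all the others, so the optimum is unchanged. The resulting system is normal.
\end{proof}

\section{Positive Results}

An \emph{activation order} for a target set $T$ is an ordering $v_1,\dots,v_n$ of $V$ that begins with $T$ and in which every later $v_i$ has at least $f(v_i)$ earlier neighbors. Let $C_i$ be the component of $G-\{v_1,\dots,v_{i-1}\}$ that contains $v_i$. Then
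\begin{equation}\label{eq:tw}
\operatorname{tw}(G)\le\max_i|N(C_i)|.
\end{equation}
To see this, note that the sets $C_i$ form a forest under inclusion, and give $C_i$ the bag $\{v_i\}\cup N(C_i)$. An edge $v_jv_i$ with $j<i$ lies in the bag of $C_i$. If $v_j\in N(C_i)$, then $C_i\subset C_j$, and $v_j$ lies in every bag on the path from $C_i$ to $C_j$.

\begin{lemma}\label{lem:twbound}
Let $G$ be planar with all thresholds at least three, and let $T$ be a target set of size $s$. Then $\operatorname{tw}(G)\le3s+3$, and $f(v)\le3s+3$ for every $v\notin T$.
\end{lemma}
\begin{proof}
A planar graph has at most three times as many edges as vertices. Fix an activation order. Counting each edge at its later end gives $\sum_{v\notin T}f(v)\le3n$. Hence $\sum_{v\notin T}(f(v)-3)\le3s$, which proves the second claim.

For $i\le s$ we have $|N(C_i)|<s$. For $i>s$, the vertices $v_1,\dots,v_{i-1}$ span at least $3(i-1-s)$ edges. Add $C_i$, contracted to one vertex. This gives a simple planar graph on $i$ vertices, so
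\[
3(i-1-s)+|N(C_i)|\le3i.
\]
Thus $|N(C_i)|\le3s+3$, and \eqref{eq:tw} applies.
\end{proof}

\begin{theorem}\label{thm:fpt}
\TSS{} is \FPT{} parameterized by $B$
\begin{enumerate}
\item on planar graphs with all thresholds at least three, and
\item on graphs of maximum degree four with all thresholds at least two.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, lower every threshold above $3B+4$ to $3B+4$. By Lemma~\ref{lem:twbound}, the affected vertices belong to every target set of size at most $B$, both before and after the change. So the instance is equivalent. We reject if the treewidth exceeds $3B+3$, and otherwise apply Theorem~\ref{thm:tw}.

In the second case, we may assume that all thresholds are at most five. Consider the number of edges that leave a prefix of an activation order. It is at most $4B$ while the prefix contains only seeds. It never increases afterwards, because each later vertex has at least two earlier and at most two later neighbors. By \eqref{eq:tw}, a yes-instance has treewidth at most $4B$, and we finish as before.
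\end{proof}

\section{Hardness Results}

Our reductions start from \textsc{Grid Tiling with $\le$}. An instance consists of integers $\kappa,h$ and a nonempty set $S_{i,j}\subseteq[h]\times[h]$ for each \emph{cell} $(i,j)\in[\kappa]\times[\kappa]$. The task is to choose $(a_{i,j},b_{i,j})\in S_{i,j}$ so that $a_{i,j}\le a_{i+1,j}$ and $b_{i,j}\le b_{i,j+1}$ whenever both cells exist. By passing to ranks, we may assume that $h$ is at most the input size.

\begin{theorem}[\cite{MS}; {\cite[Theorem~14.30]{Book}}]\label{thm:gt}
\textsc{Grid Tiling with $\le$} is \W{1}-hard parameterized by $\kappa$.
\end{theorem}

We first reduce this problem to corner systems and then translate rules into thresholds.

\paragraph{Tower Gadget}
Let $N\ge2$, and let $g\colon[N]\to\{0,\dots,h\}$ be any function, called the \emph{height function}. The gadget, shown in Figure~\ref{fig:tower}, has the following vertices, drawn at the stated points.
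\begin{itemize}
\item The \emph{upper part}: $U(c,r)$ at $(c,N+1+r)$, for $c\in[N]$ and $0\le r\le h$.
\item The \emph{lower part}: $L(c,j)$ at $(c,j)$, for $1\le j\le c\le N$.
\item The \emph{ports}: $p_i$ at $(N+1,i+1)$ and $m_i$ at $(i,0)$ for $i\in[N-1]$, and $w_r$ at $(0,N+1+r)$ for $r\in[h]$.
\end{itemize}
Two vertices at distance one are adjacent unless both are ports. In addition, $U(c,0)$ is joined to $L(c,c)$ by a vertical edge, and we write $U(c,-1)=L(c,c)$. The rules are as follows.
\begin{enumerate}
\item[(R1)] $U(c,r)\Rightarrow U(c,r-1)$ for $0\le r\le g(c)$.
\item[(R2)] $U(c,r-1),z\Rightarrow U(c,r)$ for every $r\ge0$ and every horizontal neighbor $z$ of $U(c,r)$.
\item[(R3)] $U(1,r)\Rightarrow w_r$ for $r\in[h]$.
\item[(R4)] $L(c,j)$ implies its right neighbor and its lower neighbor, where these exist.
\item[(R5)] The right and lower neighbors of $L(c,j)$ together imply $L(c,j)$, for $(c,j)\ne(N,1)$.
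\end{enumerate}
Each binary rule uses one horizontal and one vertical edge at its conclusion, so this is a corner system. The vertices $U(c,0),\dots,U(c,g(c))$ form \emph{tower $c$}. Note that row $0$ of the upper part has no port.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.6]
\foreach \c in {1,2,3,4} {\draw[gray] (\c,1)--(\c,8);}
\foreach \c in {1,2,3} {\draw[gray] (\c,0)--(\c,1);}
\draw[gray] (1,1)--(4,1) (1,5)--(4,5);
\foreach \j in {2,3,4} {\draw[gray] (\j,\j)--(5,\j);}
\foreach \r in {6,7,8} {\draw[gray] (0,\r)--(4,\r);}
\foreach \c/\t in {1/6,2/8,3/7,4/5} {\draw[line width=2pt] (\c,\c)--(\c,\t);}
\foreach \c in {1,2,3,4} {
  \foreach \r in {5,6,7,8} {\draw[fill=white] (\c,\r) circle (4pt);}
  \foreach \j in {1,...,\c} {\draw[fill=white] (\c,\j) circle (4pt);}}
\foreach \i in {1,2,3} {
  \draw[fill=white] (\i,0) circle (4pt) node[below=2pt] {$m_\i$};
  \draw[fill=white] (5,\i+1) circle (4pt) node[right=2pt] {$p_\i$};
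  \draw[fill=white] (0,\i+5) circle (4pt) node[left=2pt] {$w_\i$};}
\foreach \x/\y in {3/7,3/6,3/5,3/3,3/2,3/1,3/0,4/1,4/2,4/3,5/2,5/3}
  {\fill (\x,\y) circle (4.5pt);}
\end{tikzpicture}
\caption{A tower gadget with $N=4$, $h=3$, and heights $1,3,2,0$. Thick edges carry rule (R1). The black vertices are derived from the top of tower $3$ alone.}\label{fig:tower}
\end{figure}

\subsection{Planar Rule Systems}

Take an instance of \textsc{Grid Tiling with $\le$}. Repeating pairs if necessary, list every set $S_{i,j}$ as a sequence $(a_1,b_1),\dots,(a_N,b_N)$ of a common length $N\ge2$.

\paragraph{Ring Gadget}
For each cell, take eight tower gadgets $A_1,\dots,A_8$, with indices read cyclically. For all $s$ and $i$, identify the port $p_i$ of $A_s$ with the port $m_i$ of $A_{s+1}$. We call the result a \emph{ring}.

The ring is planar. The ports of a tower gadget appear on its outer face in the clockwise order
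\[
w_1,\dots,w_h,\quad p_{N-1},\dots,p_1,\quad m_{N-1},\dots,m_1.
\]
Draw the odd gadgets as defined and the even ones as mirror images. Each identified sequence of ports then runs clockwise around one gadget and counterclockwise around the other, so the gadgets glue to an annulus. The $w$-ports of all four odd gadgets lie on the same boundary component, which we make the outer one.

\paragraph{Connecting the Rings}
Arrange the rings in a $\kappa\times\kappa$ grid, with the four odd gadgets of each ring pointing in the four directions. For two adjacent cells, call the two gadgets that point at each other \emph{partners}. Identify the port $w_r$ of one partner with the port $w_{h+1-r}$ of the other, for all $r\in[h]$. Neither partner is mirrored and the indices are reversed, so the drawing remains plane.

In the ring of the cell $(i,j)$, the height functions are given by
\[
\begin{array}{c|cccc}
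\text{partner lies in the cell}&(i+1,j)&(i-1,j)&(i,j+1)&(i,j-1)\\\hline
g(x)&h-a_x&a_x&h-b_x&b_x
\end{array}
\]
and a gadget without a partner has $g\equiv h$. Let two partners have height functions $g$ and $g'$. Then the $x$-th pair of one cell and the $x'$-th pair of the other satisfy the tiling constraint exactly when
\begin{equation}\label{eq:height}
g(x)+g'(x')\ge h.
\end{equation}
We denote the resulting corner system by $\mathcal R$ and set $B=8\kappa^2$, the number of tower gadgets.

\begin{lemma}\label{lem:complete}
If the tiling instance has a solution, then $\mathcal R$ has a generating set of size $B$.
\end{lemma}
\begin{proof}
If a cell uses its $x$-th pair, seed $U(x,g(x))$ in each gadget of its ring. The derivation proceeds in four steps.

First, (R1) derives tower $x$ and $L(x,x)$. Then (R4) derives all $L(c,j)$ with $c\ge x\ge j$, the ports $p_i$ with $i<x$, and the ports $m_i$ with $i\ge x$. All gadgets of a ring use the same $x$, so all their $p$-ports and $m$-ports are derived.

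Second, $L(N,1)$ is already derived, and (R5) derives the rest of the lower part by induction on $N-c+j$.

Third, consider the rows $r=0,\dots,g(x)$ of the upper part in this order. Row $r-1$ is complete and $U(x,r)$ is derived, so (R2) completes row $r$. Now (R3) derives $w_1,\dots,w_{g(x)}$. If the gadget has a partner, then the partner derives the ports $w_r$ with $r\ge h+1-g'(x')$. By \eqref{eq:height}, or because $g(x)=h$, all $w$-ports are derived.

Finally, (R2) completes the remaining rows from bottom to top, starting each one at its port.
\end{proof}

For the converse, fix a generating set $T$ of $\mathcal R$ with $|T|\le B$.

\begin{lemma}\label{lem:oneseed}
The set $T$ consists of exactly one tower vertex from each gadget.
\end{lemma}
\begin{proof}
We claim that the union of the towers of one gadget is a fort. Only (R1) and (R2) have conclusions in it. For (R1), the premise lies in the same tower. For (R2) with $r\ge1$, so does the premise $U(c,r-1)$. For (R2) with $r=0$, the premise $z$ lies in row $0$ and hence in some tower. There are $B$ such forts and they are disjoint, so Observation~\ref{obs:fort} gives the lemma.
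\end{proof}

The \emph{value} of a gadget is the index of the tower that contains its seed.

\begin{lemma}\label{lem:ring}
All gadgets of a ring have the same value.
\end{lemma}
\begin{proof}
Otherwise, some gadget $A=A_s$ has a value $i$ that is smaller than the value of $A'=A_{s+1}$. Then $i\le N-1$. Let $z$ be the port $p_i$ of $A$, which is also the port $m_i$ of $A'$. Let $F$ consist of
\begin{itemize}
\item the port $z$,
\item the vertices $U(c,r)$ of $A$ with $c>i$ and $r\ge0$, and the vertices $L(c,j)$ of $A$ with $j>i$, and
\item the vertices $U(c,r)$ and $L(c,j)$ of $A'$ with $c\le i$.
\end{itemize}
The set $F$ contains no seed. We show that it is a fort, contradicting Observation~\ref{obs:fort}.

In both gadgets, $U(c,-1),\dots,U(c,h)$ lie either all inside $F$ or all outside it. Every rule (R1) or (R2) has its conclusion and one premise in such a sequence. This settles these rules, and no rule (R3) has its conclusion in $F$.

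Rule (R4) leads to the right or downwards, and $F$ is closed under moving left or up within the lower parts. The two rules with conclusion $z$ have the premises $L(N,i+1)$ in $A$ and $L(i,1)$ in $A'$, both of which are in $F$.

It remains to consider (R5) with a conclusion $L(c,j)\in F$. In $A$, the lower neighbor is in $F$ if $j>i+1$, and the right neighbor (possibly $z$) is in $F$ if $j=i+1$. In $A'$, the right neighbor is in $F$ if $c<i$, and the lower neighbor (possibly $z$) is in $F$ if $c=i$.
\end{proof}

\begin{lemma}\label{lem:partners}
The values $x,x'$ of any two partners $A,A'$ satisfy \eqref{eq:height}.
\end{lemma}
\begin{proof}
Suppose that $g(x)+g'(x')<h$. Put $r=g(x)+1$ and $r'=h+1-r$. Then $r,r'\in[h]$ and $r'>g'(x')$. Let $z$ be the port $w_r$ of $A$, which is also the port $w_{r'}$ of $A'$. Let $F$ consist of $z$, the rows $r,\dots,h$ of the upper part of $A$, and the rows $r',\dots,h$ of the upper part of $A'$. The seeds of $A$ and $A'$ lie below these rows, so $F$ contains no seed.

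However, $F$ is a fort. The premise of (R1) lies above its conclusion. For (R2) with a conclusion in the lowest chosen row, the horizontal premise lies in that row or is $z$. For (R2) with a conclusion in a higher row, the vertical premise is in $F$. The two rules with conclusion $z$ have their premises in the lowest chosen rows. This contradicts Observation~\ref{obs:fort}.
\end{proof}

\begin{theorem}\label{thm:rules}
Deciding whether a normal rule system has a generating set of size at most $B$ is \W{1}-hard parameterized by $B$.
\end{theorem}
\begin{proof}
The system $\mathcal R$ has $O(\kappa^2N(N+h))$ variables and is built in polynomial time. By Lemma~\ref{lem:complete}, a tiling gives a generating set of size $B=8\kappa^2$. Conversely, by Lemmas~\ref{lem:oneseed} and~\ref{lem:ring}, a generating set of size at most $B$ selects one pair in each cell. By Lemma~\ref{lem:partners}, these pairs form a tiling. Now apply Lemma~\ref{lem:normal} and Theorem~\ref{thm:gt}.
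\end{proof}

\subsection{Thresholds One and $t$}

\begin{theorem}\label{thm:onet}
For every fixed $t\ge2$, \TSS{} is \W{1}-hard parameterized by $B$ on planar graphs with thresholds in $\{1,t\}$. For $t=2$, this holds even on induced subgraphs of the square grid with maximum degree three.
\end{theorem}
\begin{proof}
We transform the incidence graph of a normal system. Variables and unary rules get threshold one, and binary rules get threshold $t$. An arc from a rule to its conclusion becomes an edge.

An arc from a premise $u$ to a rule $\rho$ becomes a \emph{directed edge gadget}. It has vertices $\alpha,\beta_1,\dots,\beta_t$ of threshold one and a vertex $\gamma$ of threshold $t$. Its edges are $u\alpha$, $\gamma\rho$, and all $\alpha\beta_i$ and $\beta_i\gamma$. For the first premise of a binary rule, we use $t-1$ parallel copies of the gadget. The resulting graph is planar, and it is subcubic for $t=2$.

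An active variable activates all gadgets that leave it. A rule whose premises are active is therefore activated, and so is its conclusion. Hence every generating set is a target set.

Conversely, let $K_v$ consist of the variable $v$, the gadgets leaving $v$, and the rules with conclusion $v$. These sets partition the graph. Let $F$ be a fort of the rule system and put $W=\bigcup_{v\in F}K_v$. A vertex of $W$ with threshold one has no neighbor outside $W$. A vertex $\gamma\in W$ has at most one. A binary rule in $W$ has at most $t-1$, since one of its premises is in $F$. So $W$ is a fort of the graph. By Observation~\ref{obs:fort}, every target set $T'$ yields a generating set $\{v:K_v\cap T'\ne\emptyset\}$ of size at most $|T'|$. The two optima are equal, and Theorem~\ref{thm:rules} applies.

For the last claim we proceed as in~\cite{DKS}. A planar graph of maximum degree at most four has a plane drawing along the lines of a grid of polynomial size, computable in polynomial time~\cite{Valiant}. Scale the drawing by two and subdivide the edges at all grid points by vertices of threshold one. This gives an induced subgraph of the grid. By Lemma~\ref{lem:subdiv}, the optimum is unchanged.
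\end{proof}

\subsection{Uniform Threshold Two}

When all thresholds are two, a lone seed starts nothing. We therefore simulate each seed by two, and we must ensure that no single seed can imitate a rule. Fix a normal system and a budget $B\ge1$.

\paragraph{Chains}
Let $\ell=4B+2$. For each premise $u$ of each rule $\rho$, add new variables $y_1,\dots,y_\ell$ and the rules $u\Rightarrow y_1$ and $y_{j-1}\Rightarrow y_j$ for $1<j\le\ell$. Then use $y_\ell$ in place of $u$ as the premise of $\rho$. The extended system is still normal.

\paragraph{Clusters and Blocks}
Each variable of the extended system becomes a \emph{cluster}, which is the square of a path $q_1,\dots,q_{50}$. Its two \emph{ends} are the ordered pairs $(q_1,q_2)$ and $(q_{50},q_{49})$.

Each rule becomes a \emph{block}, which is a $5\times5$ grid with vertices $(\text{column},\text{row})$. The five vertices of its left side are matched to five vertices in the cluster of the first premise. The five vertices of its bottom side are matched to five vertices in the cluster of the second premise. For a unary rule, both sides use the same cluster. We call the matched cluster vertices \emph{outlets}. They are taken from $q_3,\dots,q_{48}$, and each is used once.

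The block is also attached to an end $(o,o')$ of the cluster of the conclusion, which we call its \emph{output}. We join $(5,5)$ to $o$ and $o'$, and we join one of $(4,5)$ and $(5,4)$ to $o$. Each end is used by at most one block. All thresholds are two, and the maximum degree is five.

The graph can be made planar. A cluster is outerplanar, with its ends being edges of the outer cycle. We choose the outlets for each rule consecutively on this cycle. Every cluster and every block then has at most three attachments, which follow one another along its boundary. Either cyclic order is realized by taking a mirror image. We choose the matchings, and the choice between $(4,5)$ and $(5,4)$, so that no edges cross.

\begin{lemma}\label{lem:two}
The graph has a target set of size at most $2B$ if and only if the original system has a generating set of size at most $B$.
\end{lemma}
\begin{proof}
An active end activates its whole cluster. If the clusters of the premises are active, then the block fills row by row and activates $o$ and then $o'$. Seeding one end for each variable of a generating set therefore gives a target set.

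Conversely, let $T'$ be a target set with $|T'|\le2B$. The $j$-th \emph{link} of a chain consists of the cluster of $y_j$ and the block whose output it is. A chain contains $2B+1$ disjoint pairs of consecutive links, so two consecutive links $i$ and $i+1$ contain no seed. Fix such an $i$ for every chain.

We partition the graph into \emph{territories}, one for each original variable. The territory of $v$ contains its cluster and the blocks of the original rules with conclusion $v$. For a chain from $u$ to a rule with conclusion $v$, links $1,\dots,i$ belong to the territory of $u$, and the other links belong to that of $v$.

Let $T$ be the set of variables whose territories contain at least two seeds. Then $|T|\le B$. Suppose that $T$ misses a fort $F$ of the original system. For each $u\in F$, call the cluster of $u$ \emph{cold}. On each chain from such a $u$, call the clusters of $y_1,\dots,y_i$ cold. If the conclusion of the rule at the end of the chain is in $F$ too, call all clusters of the chain cold. Two properties follow.
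\begin{enumerate}
\item[(C1)] If the output of a block is cold, then so is the cluster of one of its premises. For links this holds by definition, and for original rules it holds because $F$ is a fort.
\item[(C2)] A cold cluster $Q$, the blocks attached to $Q$, and the clusters attached to these blocks contain at most one seed in total. Indeed, they lie in the territory of one variable of $F$, extended by at most one seed-free link.
\end{enumerate}

Consider the first round in which a non-seed vertex $q$ of a cold cluster $Q$ is activated. Before this round, the only active vertices of cold clusters are seeds. By (C2), $q$ has at most one active neighbor in $Q$. So $q$ has an active neighbor in a block $Z$, and this is the only block attached to $q$.

If $q$ is an outlet, we may assume by transposing $Z$ that it is attached to the bottom side. Otherwise $Q$ is the output of $Z$, and by (C1) we may assume that the bottom side is attached to a cold cluster. In both cases, a bottom outlet is active only if it is the unique seed allowed by (C2). We bound the active part of $Z$ before the round, even allowing all left outlets to be active. About the output, we use only that it is attached within $D=\{4,5\}\times\{4,5\}$.

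\emph{Case 1: $Z$ contains no seed.} Let $Y$ contain the first column if the bottom outlet of $(1,1)$ is a seed, and let it contain $D$ if the output is not cold. No vertex of $Z\setminus Y$ has two neighbors among $Y$ and the possibly active vertices outside $Z$. Hence all active vertices of $Z$ lie in $Y$. If $Q$ is the output, then $Y$ misses $D$. If $q$ is an outlet, then $Y$ meets the bottom row at most in $(1,1)$, and only when the bottom outlet of $(1,1)$ is a seed and hence differs from $q$. Either way, $q$ has no active neighbor in $Z$, a contradiction.

\emph{Case 2: $Z$ contains the seed.} Then no vertex of $Q$ is active, so $q$ has two active neighbors in $Z$. Thus $Q$ is the output and two vertices of $D$ are active. By (C2), no bottom outlet is active. If the seed lies in the first two columns, then the activation stays within them. Otherwise, no further vertex of $Z$ is activated. So at most one vertex of $D$ is active, a contradiction.

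It follows that cold clusters are never fully activated, although $T'$ is a target set. Therefore $T$ meets every fort and is generating.
\end{proof}

Together with Theorem~\ref{thm:rules}, this proves the following.

\begin{theorem}\label{thm:two}
\TSS{} is \W{1}-hard parameterized by $B$ on planar graphs of maximum degree five in which all thresholds equal two.
\end{theorem}

\subsection{The Dichotomies}

\begin{theorem}\label{thm:dichotomy}
Let $\Theta$ be a nonempty set of positive integers. \TSS{} on planar graphs with thresholds in $\Theta$, parameterized by $B$, is \FPT{} if $\Theta=\{1\}$ or $\min\Theta\ge3$. For every other $\Theta$ it is \W{1}-hard.
\end{theorem}
\begin{proof}
For $\Theta=\{1\}$, the optimum is the number of components. For $\min\Theta\ge3$, use Theorem~\ref{thm:fpt}. Otherwise, either $2\in\Theta$ and Theorem~\ref{thm:two} applies, or $\Theta$ contains $1$ and some $t\ge3$, and Theorem~\ref{thm:onet} applies.
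\end{proof}

\begin{theorem}\label{thm:classes}
Let $\mathcal C$ be a class of graphs closed under topological minors. If $\mathcal C$ has bounded treewidth, then \TSS{} is polynomial-time solvable on $\mathcal C$. Otherwise, it is \W{1}-hard on $\mathcal C$ parameterized by $B$, even with thresholds at most two.
\end{theorem}
\begin{proof}
The first part is Theorem~\ref{thm:tw}. Graphs that exclude a fixed planar minor have bounded treewidth~\cite{RS}. So in the second case, every planar graph is a minor of a graph in $\mathcal C$. A subcubic minor is also a topological minor. Hence $\mathcal C$ contains all subcubic planar graphs, and Theorem~\ref{thm:onet} applies.
\end{proof}

All our reductions run in polynomial time and have $B=O(\kappa^2)$. The reductions behind Theorem~\ref{thm:gt} turn an instance of $k$-\textsc{Clique} into a tiling instance with $\kappa=O(k)$~\cite[Theorems~14.28 and~14.30]{Book}. We thus get a quantitative bound.

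\begin{corollary}\label{cor:sqrt}
If any of the hard cases above is solvable in time $\varphi(B)\,n^{o(\sqrt B)}$ for a computable function $\varphi$, then $k$-\textsc{Clique} is solvable in time $\psi(k)\,n^{o(k)}$ for a computable function $\psi$.
\end{corollary}

\section{Model Variations}

\subsection{Two Opinions}

In \textsc{2-Opinion Target Set Selection}~\cite{KSS}, there are two opinions $a$ and $b$, initially held by given sets $S_a$ and $S_b$. In each round, an agent $v$ without an opinion gains every opinion held by at least $f_1(v)$ neighbors. An agent with one opinion gains the other if at least $f_2(v)$ neighbors hold it. We may add seeds $T_a,T_b$ with $|T_a|+|T_b|\le B$. The process must stabilize within a given number of rounds, with every agent holding both opinions or none.

Observation~\ref{obs:cross} fails in this model, because one opinion can cross the other. As a result, planarity gives no advantage at all.

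\begin{theorem}\label{thm:opinions}
\textsc{2-Opinion Target Set Selection} is \W{P}-complete parameterized by $B$ on planar graphs, even if $f_2(v)\le f_1(v)\le3$ for every agent $v$.
\end{theorem}
\begin{proof}
For membership, guess the at most $B$ seeds and simulate the process. For hardness, take an instance $(G,f,B)$ of \TSS{} on an arbitrary graph with thresholds at most two, which is a \W{P}-hard case~\cite{BCNS}. Draw $G$ with polynomially many crossings, each involving two edges.

The vertices of $G$ are called \emph{$a$-vertices}. At each crossing of edges $e$ and $e'$, place a \emph{junction}. On each side of the junction, subdivide $e$ by an $a$-vertex. On each side of the junction, going outwards, subdivide $e'$ by a \emph{$b$-vertex}, a \emph{converter}, and an $a$-vertex. The new graph is planar.

Let $S_b$ consist of the $a$-vertices and $S_a$ of the $b$-vertices, so each is named after the opinion it lacks. The original vertices have $f_1=f_2=f$, and the new $a$-vertices and $b$-vertices have $f_1=f_2=1$. Junctions have $f_1=f_2=3$, and converters have $f_1=2$ and $f_2=1$. We allow twice as many rounds as there are vertices, which is no restriction.

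No $a$-vertex has a neighbor in $S_a$, and no $b$-vertex has a neighbor in $S_b$. A junction has two neighbors in each of these sets. It therefore gains an opinion $c$ exactly when one of its two adjacent $c$-vertices has $c$. A converter has one neighbor in each set. It gains $c$ exactly when its adjacent $c$-vertex has $c$ or the converter has the other opinion.

Consider the pairs $(v,c)$ with $v\notin S_c$. By the previous paragraph, they are gained exactly as the vertices of a subdivision of $G$ are activated, where all subdividing vertices have threshold one. Each junction contributes one pair to each of its two edges, and each converter contributes two consecutive pairs to its edge.

In a balanced final state, all $a$-vertices and $b$-vertices hold both opinions, and then so do all junctions and converters. So the outcome is balanced if and only if all pairs are gained. By Lemma~\ref{lem:subdiv}, the least sufficient budget is $\opt(G,f)$.
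\end{proof}

\subsection{Few Rounds}

Our hard single-opinion instances need many rounds, and this is unavoidable for bounded thresholds. The statement that some $B$ seeds activate the graph within $\tau$ rounds is expressed by a first-order sentence whose length depends only on $B$, $\tau$, and the maximum threshold. First-order model checking is \FPT{} on planar graphs~\cite{FG}. Hence planar \TSS{} with a limit on the number of rounds is \FPT{} for these three parameters combined.

\section{Conclusions}

We have shown that planarity does not make it tractable to find a small target set, even for the two-neighbor rule. We have also identified exactly which sets of thresholds, and which classes closed under topological minors, give fixed-parameter tractability.

We have not located the hard single-opinion cases within the \textsf{W}-hierarchy. Is planar \TSS{} in \W{1}? Can it be solved in time $\varphi(B)\,n^{O(\sqrt B)}$, matching Corollary~\ref{cor:sqrt}? Observation~\ref{obs:cross} suggests that the answers may be positive, but we have no proof. By Theorem~\ref{thm:opinions}, membership in \W{1} would make two opinions strictly harder than one on planar networks, unless $\W{1}=\W{P}$.

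\end{document}
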